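\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\Dyn}{\mathrm{Dyn}^\dagger}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\TopP}{\mathrm{Top}^{\mathrm P}}
\newcommand{\hE}{\widehat E}
\newcommand{\hP}{\widehat P}
\newcommand{\hR}{\widehat R}
\newcommand{\he}{\hat e}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
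\newenvironment{pf}{\begin{proof}[\textup{\textbf{Proof}}]}{\end{proof}}

\title{When are Dynamical and Topological\\ T-Duality Equivalent?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction and Summary}

T-duality identifies string theories on two different space-times. In its topological form \cite{BEM} these are torus bundles $E$ and $\hE$ over a common base $B$. Each carries a flux, modelled by projective unitary bundles $P\to E$ and $\hP\to\hE$. We are concerned with two ways of saying that such objects are dual. Bunke, Rumpf and Schick \cite{BRS} ask for an isomorphism $\kappa$ between the pullbacks of $\hP$ and $P$ to $E\times_B\hE$ which is given on each fibre by the Poincar\'e bundle. These data form a \emph{topological triple}. Mathai and Rosenberg \cite{MR}, building on \cite{RR}, lift the torus action to an action of $\R^n$ on $P$ and obtain the dual from a crossed product. These data form a \emph{dynamical triple}, which is \emph{dualisable} if the stabiliser $\Z^n$ acts locally by unitary representations.

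Schneider \cite{S1} formulated both notions for a second countable, locally compact abelian group $G$ with a lattice $N$. The two tori are then replaced by $G/N$ and $\widehat N\cong\widehat G/N^\perp$. Over locally contractible, paracompact Hausdorff spaces he constructed a natural map
$$
\tau(B):\Dyn(B)\to\Top(B)
$$
from the classes of dualisable dynamical triples to those of topological triples. He proved that it is bijective if $G=\R^n$, $N=\Z^n$ and $B$ is a CW-complex \cite[Thm.~3.6]{S1}. For other groups he gave a necessary condition for a triple to lie in the image, and he stated that $\tau(B)$ is always injective \cite[Thm.~3.4]{S1}.

Both sides have been developed further. The dynamical side is extended to more general groups and to non-commutative fibres in \cite{Da,ES}. For tori, topological triples are described by group stacks in \cite{BSST}, by a Lie 2-group in \cite{NW} and by a class on the fibrewise join in \cite{DS}. Closest to our subject is \cite{S2}, where the base is a point with an action of a finite group, and dualisable dynamical triples are identified with a subclass of the topological ones. To our knowledge it has remained open for which groups the two theories agree.

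We answer this question. We allow $N$ to be any closed subgroup of $G$ and $B$ to be any paracompact Hausdorff space. The results are as follows.

\begin{enumerate}
\item[(A)] \emph{For all $G$, $N$ and $B$, dualisable dynamical triples correspond bijectively to topological triples equipped with a Poincar\'e structure} (Theorem \ref{ThmStr}). Such a structure is a multiplicative identification with the Poincar\'e bundle, and $\tau$ is the map which forgets it.
\item[(B)] \emph{The map $\tau(B)$ is bijective for all $B$ if and only if $G/N$ and $\widehat N$ are both connected, or one of them is a vector group. In all other cases the functors $\Dyn$ and $\Top$ are not isomorphic at all} (Theorem \ref{ThmEquiv}). For a lattice the condition says that $N$ and $N^\perp$ are torsion-free, or $N=0$, or $N=G$.
\item[(C)] \emph{For a lattice, $\tau(B)$ is injective for all $B$ if and only if there is no prime $p$ such that both $N$ and $N^\perp$ have $p$-torsion} (Theorem \ref{ThmInj}).
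\end{enumerate}

By (C), the general injectivity statement of \cite{S1} is not correct. It fails already for $G=\Z/4$ over a closed 3-manifold (Example \ref{ExaFinite}). For subgroups other than lattices we do not decide when $\tau$ is injective without being surjective. Here are some instances, in which $\mathbb A_F$ denotes the adeles of a global field $F$, so that $F^\perp\cong F$.

\begin{center}
\begin{tabular}{l|c|c}
$N\subset G$ & always injective & always surjective\\ \hline
any closed subgroup of $\R^n$ & yes & yes\\
$F\subset\mathbb A_F$, $F$ a number field & yes & yes\\
$\Z/2\subset\U(1)$ or $\Z/2\subset\Z/6$ & yes & no\\
$\Z/2\subset\Z/4$ & no & no\\
$F\subset\mathbb A_F$, $F$ a function field & no & no
\end{tabular}
\end{center}

The paper is organised as follows. In section \ref{SecTriples} we recall the two kinds of triples and introduce Poincar\'e structures, whose definition is modelled on biextensions \cite{Mu}. Section \ref{SecLinks} contains the proof of (A). Two ideas in it are taken from \cite{S1}: to read $\kappa$ as a $G/N$-action on $P\times_B\hE$, and to push this action down to $P$ after tensoring with $L^2(\widehat N)$. No classifying space is needed. In section \ref{SecFibres} we describe the image and the fibres of $\tau$ by means of one sheaf on $B$. Sections \ref{SecEquiv} and \ref{SecInj} deduce (B) and (C). The standard facts we use are stated in the appendix.

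\section{Pairs and Triples}\label{SecTriples}

\subsection{Pairs and Dynamical Triples}

Throughout, $G$ is a second countable, locally compact Hausdorff abelian group, $N$ is a closed subgroup, and
$$
K:=G/N,\qquad L:=\widehat N\cong\widehat G/N^\perp .
$$
Thus $N$ is a lattice if and only if $K$ and $L$ are compact. A \textbf{base space} is any paracompact Hausdorff space. All bundles are locally trivial, cohomology is \v Cech cohomology, and $\Sh$ is the sheaf of continuous $\U(1)$-valued functions on the base. The Hilbert space $\HH$ is separable and infinite dimensional, and $\U(\HH)$ has the strong topology.

For a principal $\PU(\HH)$-bundle $P$ let $\U(P):=P\times_{\PU(\HH)}\U(\HH)$ be the associated bundle of groups. Its continuous sections are the \textbf{unitaries} of $P$. A unitary $v$ defines an automorphism $\Ad(v)$ of $P$. An isomorphism $T$ between two fibres of $P$ also acts on $\U(P)$, and $T\,\Ad(v)=\Ad(T(v))\,T$. For an automorphism $\vartheta$ of $P$, the elements of $\U(P)$ which induce $\vartheta$ form a circle bundle $\Lambda(\vartheta)$. We have $\Lambda(\vartheta\vartheta')=\Lambda(\vartheta)\otimes\Lambda(\vartheta')$, and $\vartheta$ is of the form $\Ad(v)$ if and only if $\Lambda(\vartheta)$ is trivial.

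\begin{defi}
A \textbf{pair} $(P,E)$ over $B$ consists of a principal $K$-bundle $E\to B$ and a principal $\PU(\HH)$-bundle $P\to E$ which is trivial on each fibre $E_b$. A \textbf{dual pair} $(\hP,\hE)$ is defined in the same way with $L$ in place of $K$. A \textbf{decker} is a continuous action $\rho$ of $G$ on $P$ by bundle maps $\rho_g:P_e\to P_{e+g}$. A pair with a decker is a \textbf{dynamical triple}.
\end{defi}

An \textbf{exterior equivalence} $c:\rho\leadsto\rho'$ between deckers is a continuous family $c_g(e)\in\U(P)_e$ with
\begin{equation}\label{EqExt}
\rho'_g=\rho_g\,\Ad(c_g),\qquad c_{g+h}(e)=\rho_g^{-1}\big(c_h(e+g)\big)\,c_g(e).
\end{equation}
Any solution of the second equation defines a decker $\rho'$ by the first. Exterior equivalences are composed and inverted pointwise: if $c:\rho\leadsto\rho'$ and $c':\rho'\leadsto\rho''$, then $cc':\rho\leadsto\rho''$ and $c^{-1}:\rho'\leadsto\rho$. We mostly omit the variable $e$.

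To \textbf{stabilise} means to tensor all data with a fixed separable Hilbert space and its identity operator. Two dynamical triples are \textbf{equivalent} (stably outer conjugate) if their deckers are exterior equivalent after stabilisation and an isomorphism of the pairs.

An \textbf{implementation} of $\rho$ at $e$ is a continuous homomorphism $u:N\to\U(P)_e$ with $\Ad(u_n)=\rho_n$. Since $\rho_m(u_n)=u_n$ for $m\in N$, the formula $u_n(e+g):=\rho_g(u_n)$ extends $u$ to a $\rho$-invariant family along the fibre of $E$ through $e$. We identify $u$ with this family.

\begin{defi}\label{DefiDualisable}
A dynamical triple is \textbf{dualisable} if near each point of $B$ there are a section $s$ of $E$ and implementations at the points $s(b)$ which are jointly continuous in $(b,n)$. The set of equivalence classes of dualisable triples is $\Dyn(B)$.
\end{defi}

This agrees with the definition of \cite{S1} where the latter applies (Proposition \ref{PropAgree}). Two implementations over the same point differ by a character of $N$. So, as in \cite{PR,RR}, the implementations of a dualisable decker form a principal $L$-bundle $\hE_\rho\to B$. We let $L$ act by
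$$
(u+\chi)_n:=\langle\chi,n\rangle^{-1}u_n .
$$

\subsection{Topological Triples and their Transport}

Let $(P,E)$ be a pair and $(\hP,\hE)$ a dual pair, and put $Z:=E\times_B\hE$. Let $\kappa:E\times_B\hP\to P\times_B\hE$ be an isomorphism over $Z$. Its \textbf{transport} is
$$
T^{\he}_k:=\kappa(e+k,\he)\,\kappa(e,\he)^{-1}:P_e\to P_{e+k},\qquad k\in K .
$$
This is a lift of the $K$-action on $Z$ to $P\times_B\hE$. Conversely, any such lift is the transport of a $(\hP,\kappa)$ which is unique up to isomorphism, namely of $\hP=(P\times_B\hE)/K$. Over the domain of a section $s$ of $E$ this quotient is the pullback of $s^*P$, so it gives a dual pair.

We therefore work with $(P,E,\hE,T)$. For $\he\in\hE_b$ we regard $T^{\he}$ as a decker over the point $b$ which is trivial on $N$. Families indexed by points of $\hE$ are always assumed to be jointly continuous in all variables.

Two such data are \textbf{equivalent} if, after stabilisation and isomorphisms of the pairs and of the dual pairs, $\kappa'=\Ad(v)\kappa$ for a unitary $v$ of $P\times_B\hE$. This is the stable equivalence of \cite{S1}. We speak of an equivalence \textbf{over} $(E,\hE)$ if the isomorphisms cover the identities of $E$ and $\hE$. The transport of $\Ad(v)\kappa$ is $T'=\Ad(v)\,T\,\Ad(v)^{-1}$, and
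\begin{equation}\label{EqGauge}
d^v_g(\he):=(T^{\he}_g)^{-1}\big(v(e+g,\he)\big)\,v(e,\he)^{-1}
\end{equation}
is a family of exterior equivalences $T^{\he}\leadsto T'^{\he}$ which equals $1$ for $g\in N$. Any family with these two properties will be called a \textbf{gauge} from $T$ to $T'$. The gauge of $v$ followed by that of $v'$ is the gauge of $v'v$.

\begin{lem}\label{LemGauge}
Every gauge $d$ is of the form $d^v$.
\end{lem}
\begin{pf}
The equation $d=d^v$ reads $v(e+g,\he)=T^{\he}_g\big(d_g(\he)\,v(e,\he)\big)$. By (\ref{EqExt}) and $d|_N=1$, it has exactly one solution on $E_b\times\{\he\}$ for each prescribed value at one point. So the solutions form a bundle over $\hE$ with fibre $\U(\HH)$, and local sections of $E$ show that it is locally trivial. Its fibre is contractible, so it has a section (appendix \ref{AppBundles}).
\end{pf}

Fix a Borel section $\sigma:K\to G$ and let
\begin{equation}\label{EqNu}
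\nu(x,g):=\sigma(x)-\sigma(x-g)-g\in N,\qquad x\in K,\ g\in G.
\end{equation}
Then $\nu(x,g+h)=\nu(x,h)+\nu(x-h,g)$, and $\nu(x,n)=-n$ for $n\in N$. The multiplication operators $t(g,\chi):=\langle\chi,\nu(\,\cdot\,,g)\rangle^{-1}$ on $L^2(K,\HH)$ depend continuously on $(g,\chi)\in G\times L$ by Lemma \ref{LemLusin}, and
\begin{equation}\label{EqT}
t(g+n,\chi)=\langle\chi,n\rangle\,t(g,\chi).
\end{equation}
So $\Ad(t)$ is a continuous function on $K\times L$. The \textbf{Poincar\'e bundle} is $\Pi:=\Lambda(\Ad(t))$. For a lattice its class is the Poincar\'e class of \cite[Lem.~2.3]{S1}.

An isomorphism from $\Pi$ to another circle bundle is the same as a section of the pullback of that bundle to $G\times L$ which satisfies (\ref{EqT}). The bundle $\Pi$ is trivial on $K\times0$ and on $0\times L$. It is isomorphic to each of its translates, because $\langle\tilde\chi_0,g\rangle^{-1}t(g+g_0,\chi+\chi_0)$ satisfies (\ref{EqT}) if $\tilde\chi_0\in\widehat G$ extends $\chi_0$.

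For a function $v:Z\to\U(1)$ we define a function on $Z\times K\times L$ by
$$
(\square v)(e,\he,k,\chi):=\frac{v(e+k,\he+\chi)\ v(e,\he)}{v(e+k,\he)\ v(e,\he+\chi)} .
$$
We use the same notation for real functions and for circle bundles. The \textbf{defect} of $T$ is the circle bundle over $Z\times K\times L$ with fibres
$$
D_{(e,\he,k,\chi)}:=\Lambda\big((T^{\he}_k)^{-1}\,T^{\he+\chi}_k|_{P_e}\big)\otimes\Pi_{(k,\chi)}^{-1}.
$$
Up to isomorphism it is unchanged by stabilisation and by gauges. If $P$ and $\hP$ are trivialised, then $\kappa$ is a function to $\PU(\HH)$, and the first factor is $\square\Lambda(\kappa)$. For sections $s,\hat s$ of $E,\hE$ over $U\subset B$, let $D_{s,\hat s}$ be the pullback of $D$ to $U\times K\times L$.

\begin{defi}\label{DefiTop}
We call $(P,E,\hE,T)$ a \textbf{topological triple} if near each point of $B$ there are sections $s,\hat s$ for which $D_{s,\hat s}$ is trivial. The set of equivalence classes is $\Top(B)$.
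\end{defi}

\begin{lem}\label{LemPointwise}
Assume that $N$ is a lattice or that $B$ is locally contractible. Then this condition is equivalent to the Poincar\'e condition of \cite{S1}: over each point of $B$, in trivialisations of the pair and the dual pair, $\Lambda(\kappa)$ is isomorphic to $\Pi$ up to circle bundles pulled back from $K$ and from $L$.
\end{lem}
\begin{pf}
Over a point $b$, the restriction of $\square\Lambda(\kappa)$ to $(e,\he)=(0,0)$ is $\Lambda(\kappa)$ divided by the pullbacks of its restrictions to the two axes. As $\Pi$ is trivial on the axes, the condition of \cite{S1} says that $D_{s,\hat s}$ is trivial on each $\{b\}\times K\times L$. We must extend this triviality to a neighbourhood of $b$.

If $K\times L$ is compact, extend a trivialisation to a section of the associated line bundle by a finite partition of unity. The extension has no zeros over a neighbourhood of $b$. If $B$ is locally contractible, apply homotopy invariance to a closed neighbourhood of $b$ which contracts inside $U$.
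\end{pf}

\subsection{Poincar\'e Structures}

\begin{defi}
A \textbf{Poincar\'e structure} on $(P,E,\hE,T)$ is a family of exterior equivalences $W(\he,\he'):T^{\he}\leadsto T^{\he'}$, for $(\he,\he')\in\hE\times_B\hE$, such that
\begin{enumerate}
\item[\rm(P1)] $W(\he,\he')\,W(\he',\he'')=W(\he,\he'')$,
\item[\rm(P2)] $W_n(\he,\he+\chi)=\langle\chi,n\rangle$ for $n\in N$ and $\chi\in L$.
\end{enumerate}
We then call $(T,W)$ a \textbf{structured triple}.
\end{defi}

A gauge $d$ from $T$ to $T'$ carries $W$ to the Poincar\'e structure
\begin{equation}\label{EqGaugeW}
W'(\he,\he')=d(\he)^{-1}\,W(\he,\he')\,d(\he').
\end{equation}
Two structured triples are \textbf{equivalent} if they are related in this way after stabilisation and isomorphism. The set of classes is denoted by $\TopP(B)$.

\begin{lem}\label{LemLocal}
A Poincar\'e structure trivialises the defect. The data $(P,E,\hE,T)$ form a topological triple if and only if they admit a Poincar\'e structure locally on $B$.
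\end{lem}
\begin{pf}
By (\ref{EqExt}) and (P2), $W_g(\he,\he+\chi)$ satisfies (\ref{EqT}). So $W\otimes t^{-1}$ descends to a section of $D$.

Conversely, let $D_{s,\hat s}$ and $s^*P$ be trivial over $U$. Use $T^{\hat s}$ to trivialise $P$ over $E|_U$, so that $T^{\hat s}$ becomes the trivial decker. We omit the variable $b\in U$. Triviality of $D_{s,\hat s}$ gives a continuous function $w(g,\chi)\in\U(\HH)$ which satisfies (\ref{EqT}), such that $T_g^{\hat s+\chi}=\Ad(w(g,\chi))$ on $P_s$. At the point $e=s+h$, $h\in G$, put
$$
c_g(\chi):=w(h+g,\chi)\,w(h,\chi)^{-1}.
$$
This depends only on $e$ and not on $h$. It is an exterior equivalence $T^{\hat s}\leadsto T^{\hat s+\chi}$ with $c_n(\chi)=\langle\chi,n\rangle$. Hence $W(\hat s+\chi,\hat s+\chi'):=c(\chi)^{-1}c(\chi')$ is a Poincar\'e structure.
\end{pf}

\section{T-Duality}

\subsection{The Equivalence of Dynamical and Structured Triples}\label{SecLinks}

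We compare the two kinds of triples by a third notion, which contains both.

\begin{defi}
Let $\rho$ be a decker and $(\hE,T)$ a transport on the same pair. A \textbf{link} from $\rho$ to $(\hE,T)$ is a family of exterior equivalences $c(\he):\rho\leadsto T^{\he}$ with
$$
c_n(\he+\chi)=\langle\chi,n\rangle\,c_n(\he),\qquad n\in N,\ \chi\in L.
$$
\end{defi}

\begin{lem}\label{LemLink}
Let $c$ be a link. Then $W^c(\he,\he'):=c(\he)^{-1}c(\he')$ is a Poincar\'e structure, $\rho$ is dualisable, and $\he\mapsto c(\he)^{-1}|_N$ is an isomorphism $\hE\to\hE_\rho$.
\end{lem}
\begin{pf}
(P1) and (P2) follow from the definition. Fix $\he$. As $T^{\he}$ is trivial on $N$, we have $\rho_n^{-1}=\Ad(c_n)$. Applying (\ref{EqExt}) to $n+g$ and to $g+n$ gives
$$
c_n(e)\,c_g(e)=c_{n+g}(e)=\rho_g^{-1}\big(c_n(e+g)\big)\,c_g(e).
$$
So $c|_N$ is a $\rho$-invariant homomorphism, and its inverse is an implementation. It depends continuously and $L$-equivariantly on $\he$.
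\end{pf}

\begin{lem}\label{LemExist}
After stabilisation,
\begin{enumerate}
\item[$(i)$] every dualisable decker has a link to some transport,
\item[$(ii)$] every Poincar\'e structure is $W^c$ for a link $c$ from some decker.
\end{enumerate}
\end{lem}
\begin{pf}
$(i)$ Stabilise with $L^2(K)$. For $u\in\hE_\rho$ consider the induced representation
\begin{equation}\label{EqInd}
\big(c_g(u)F\big)(x):=u_{\nu(x,g)}\,F(x-g),\qquad x\in K.
\end{equation}
It is continuous in all variables by Lemma \ref{LemLusin}. The identities for $\nu$ give $c_hc_g=c_{g+h}$ and $c_n(u)=u_n^{-1}$. Since $u$ is $\rho$-invariant, so is $c(u)$. Hence $c(u)$ satisfies the cocycle identity in (\ref{EqExt}). The decker $T^u_g:=\rho_g\,\Ad(c_g(u))$ is trivial on $N$, and $c$ is a link from $\rho$ to $(\hE_\rho,T)$.

$(ii)$ The spaces $\ell^2\otimes L^2(\hE_b)$ form a Hilbert bundle over $B$, which is trivial by Lemma \ref{LemSections}. So tensoring with it is a stabilisation. Let $M_g(\he)$ be the operator of multiplication by the function
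$$
\hE_b\ni\he'\mapsto W_g(\he,\he').
$$
It is an element of the stabilised $\U(P)_e$. It is continuous in all variables, as one sees on vectors with compact support in $\he'$. It satisfies the cocycle identity for $T^{\he}$, because each $W(\he,\he')$ does. By (P1),
\begin{equation}\label{EqM}
M(\he)=W(\he,\he'')\,M(\he'').
\end{equation}
Therefore $\rho_g:=T^{\he}_g\,\Ad(M_g(\he))$ is independent of $\he$. It is a decker, and local sections of $\hE$ show that it is continuous. By (\ref{EqM}) and (P2), $c:=M^{-1}$ is a link with $W^c=W$.
\end{pf}

\begin{thm}\label{ThmStr}
For every closed subgroup $N\subset G$ and every base space $B$ there is a bijection
$$
\Dyn(B)\cong\TopP(B),
$$
natural in $B$, which sends $[\rho]$ to $[(T,W^c)]$ whenever $c$ is a link from $\rho$ to $(\hE,T)$.
\end{thm}
\begin{pf}
By Lemma \ref{LemExist}, every class on either side occurs in a link. Let $c$ be a link from $\rho$ to $(\hE,T)$, and $c'$ a link from $\rho'$ to $(\hE',T')$. We show that the deckers are equivalent if and only if the structured triples are. Links can be stabilised and carried along isomorphisms, so in both directions we may assume that the two pairs coincide.

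Let $r:\rho\leadsto\rho'$. Then $rc'$ is a link from $\rho$ to $(\hE',T')$. By Lemma \ref{LemLink} there is a unique identification $\hE=\hE'$ for which
\begin{equation}\label{EqIdent}
c_n(\he)=r_n\,c'_n(\he),\qquad n\in N.
\end{equation}
So $d:=c^{-1}rc'$ is a gauge from $T$ to $T'$. By (\ref{EqGaugeW}) it carries $W^c$ to $W^{c'}$.

Conversely, let $\hE=\hE'$, and let $d$ be a gauge which carries $W^c$ to $W^{c'}$. Equation (\ref{EqGaugeW}) then says that $c(\he)\,d(\he)\,c'(\he)^{-1}$ is independent of $\he$. This is an exterior equivalence $\rho\leadsto\rho'$.

Naturality holds because the pullback of a link is a link.
\end{pf}

We define $\tau(B):\Dyn(B)\to\Top(B)$ as this bijection followed by forgetting $W$. This makes sense by Lemmata \ref{LemGauge} and \ref{LemLocal}.

\begin{prop}\label{PropAgree}
If $N$ is a lattice and $B$ is locally contractible, then $\Dyn(B)$ and $\tau(B)$ are those of \cite{S1}.
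\end{prop}
\begin{pf}
In a chart, a decker is a cocycle $\mu(g,z)\in\PU(\HH)$, $z\in K$. In \cite{S1} it is called dualisable if it lifts locally to unitary Borel cocycles $\overline\mu$, continuously in the base variable. This property depends only on the equivalence class \cite[Prop.~2.8]{S1}. The restrictions of $\overline\mu$ to $N$ are continuous \cite[Lem.~3.1$(i)$]{S1}, so Definition \ref{DefiDualisable} holds. Conversely, let $c$ be a link. In the chart given by $T^{\hat s}$, the family $c(\hat s)^{-1}$ is a continuous unitary cocycle which lifts $\mu$.

The transition functions $\hat g_{ji}$ of the dual bundle in \cite[Sec.~3.1]{S1} are defined by
$$
\zeta_{ji}\big(\overline\mu_i(n,z)\big)=\langle\hat g_{ji},n\rangle^{-1}\,\overline\mu_j(n,g_{ji}+z),
$$
where $g_{ji},\zeta_{ji}$ are those of the pair. So this bundle is $\hE_\rho$, and the point with coordinate $\chi$ is the implementation $u_n=\langle\chi,n\rangle^{-1}\overline\mu(n,z)$. The isomorphism $\kappa$ of \cite[Thm.~3.3]{S1} is given in a chart by the unitaries
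$$
\big(\overline\kappa(z,\chi)F\big)(x)=\langle\tilde\chi,\sigma(x-z)-\sigma(x)\rangle\ \overline\mu(-\sigma(x),z)^{-1}\,F(x-z),
$$
where $\tilde\chi\in\widehat G$ extends $\chi$. The cocycle identity for $\overline\mu$ yields
\begin{align*}
\big(\overline\kappa(z+g,\chi)\,\overline\kappa(z,\chi)^{-1}F\big)(x)
&=\langle\tilde\chi,g+\nu(x,g)\rangle^{-1}\ \overline\mu\big(g+\nu(x,g),z\big)\,F(x-g)\\
&=\langle\tilde\chi,g\rangle^{-1}\ \overline\mu(g,z)\ u_{\nu(x,g)}\,F(x-g).
\end{align*}
So the transport of $\kappa$ is $\rho_g\,\Ad(c_g(u))$, with $c$ as in (\ref{EqInd}).
\end{pf}

\subsection{The Image and the Fibres of $\tau$}\label{SecFibres}

Fix $E$ and $\hE$. For a bundle $X\to B$ let $\CC_X$ be the sheaf $U\mapsto C(X|_U,\U(1))$ on $B$. Let $\F(U)$ be the group of continuous functions $f:Z|_U\times K\times L\to\U(1)$ with
\begin{align*}
f(e,\he,k+k',\chi)&=f(e,\he,k,\chi)\,f(e+k,\he,k',\chi),\\
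f(e,\he,k,\chi+\chi')&=f(e,\he,k,\chi)\,f(e,\he+\chi,k,\chi').
\end{align*}
Two Poincar\'e structures on the same triple differ by a scalar function. By (\ref{EqExt}), (P1) and (P2), the structures are exactly the
$$
(fW)_g(\he,\he+\chi):=f(e,\he,gN,\chi)\,W_g(\he,\he+\chi),\qquad f\in\F(B),
$$
provided that one structure $W$ exists. By Lemma \ref{LemLocal} a topological triple has local structures $W_i$, and $W_j=f_{ij}W_i$ defines its \textbf{obstruction class} $[f_{ij}]\in H^1(B,\F)$.

Suppose that $E$ and $\hE$ have sections $s,\hat s$ over $U$. Call a function on $Z|_U=U\times K\times L$ \textbf{normalised} if it is trivial wherever $k=0$ or $\chi=0$. Then $\square$ is a bijection from the normalised continuous functions onto $\F(U)$, with inverse $f\mapsto f(s,\hat s,\cdot,\cdot)$. Moreover, $\square v=1$ implies $v(e,\he)=v(e,\hat s)\,v(s,\he)/v(s,\hat s)$. Hence the sequence
\begin{equation}\label{EqSeq}
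1\longrightarrow\Sh\longrightarrow\CC_E\times\CC_{\hE}\xrightarrow{\ (a,\hat a)\mapsto a/\hat a\ }\CC_Z\xrightarrow{\ \square\ }\F\longrightarrow1
\end{equation}
is exact on the sections over every such $U$. It defines a connecting homomorphism
$$
\partial:\F(B)\to H^2(B,\Sh)\cong H^3(B,\Z).
$$
Explicitly, on a cover by such sets we write
\begin{equation}\label{EqBoundary}
f=\square v_i,\qquad v_j/v_i=a_{ij}/\hat a_{ij},\qquad \delta a=\delta\hat a=:\psi,
\end{equation}
where $\delta$ is the \v Cech coboundary. Then $\partial f=[\psi]$.

\begin{thm}\label{ThmFibres}
Let $(P,E,\hE,T)$ be a topological triple over $B$.
\begin{enumerate}
\item[$(a)$] Its class lies in the image of $\tau(B)$ if and only if its obstruction class in $H^1(B,\F)$ vanishes.
\item[$(b)$] Let $W$ be a Poincar\'e structure and $f\in\F(B)$. Then $(T,W)$ and $(T,fW)$ are equivalent over $(E,\hE)$ if and only if $\partial f=0$. Consequently, $\partial f\mapsto[(T,fW)]$ is a surjection from the subgroup $\partial\F(B)\subset H^3(B,\Z)$ onto the fibre of $\tau(B)$ over the triple.
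\item[$(c)$] This surjection is a bijection if every continuous map $B\to K$ lifts to $G$ and every continuous map $B\to L$ lifts to $\widehat G$.
\end{enumerate}
\end{thm}
\begin{pf}
$(a)$ The class vanishes if and only if there is a global Poincar\'e structure. Since structures can be carried along equivalences, Theorem \ref{ThmStr} gives the claim.

$(b)$ After stabilisation, a self-equivalence of the triple over $(E,\hE)$ consists of an automorphism $\vartheta$ of $P$ and a unitary $v$ of $P\times_B\hE$ such that $\hat\vartheta:=\Ad(v)\vartheta$ commutes with $T$. In other words, $\hat\vartheta$ is an automorphism of $\hP$. Multiplication by $v$ identifies the pullbacks of $\Lambda(\vartheta)$ and $\Lambda(\hat\vartheta)$ to $Z$. Restricting to local sections of $\hE$ and of $E$, we see that both bundles are locally pulled back from $B$. So for a suitable cover they have sections $w_i$ over $E|_{U_i}$ and $\hat w_i$ over $\hE|_{U_i}$, and
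\begin{equation}\label{EqLifts}
v\,w_i=v_i\,\hat w_i\qquad\text{with }v_i\in\CC_Z(U_i).
\end{equation}

We compute the effect on $W$ from (\ref{EqGauge}) and (\ref{EqGaugeW}). The gauge of $w_i$ carries $W$ to $w_iWw_i^{-1}=\vartheta(W)$. So over $U_i$ the self-equivalence acts as the gauge of $vw_i=v_i\hat w_i$. As $\hat w_i$ is $T$-invariant, this is the gauge of the scalar $v_i$, which multiplies $W$ by $f=\square v_i$. Write $w_j=a_{ij}w_i$ and $\hat w_j=\hat a_{ij}\hat w_i$. Then (\ref{EqBoundary}) holds with $\psi=1$, so $\partial f=0$.

Conversely, let $\partial f=0$. Refine the cover and multiply $a$ and $\hat a$ in (\ref{EqBoundary}) by a common cochain of $\Sh$, so that both become cocycles. They define circle bundles over $E$ and $\hE$. By Lemma \ref{LemSections} these are of the form $\Lambda(\vartheta)$ and $\Lambda(\hat\vartheta)$, with sections $w_i$ and $\hat w_i$ as above. Now (\ref{EqLifts}) defines a global unitary $v$, and $(\vartheta,v)$ carries $W$ to $fW$.

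By Theorem \ref{ThmStr} the fibre consists of the classes $[(T,fW)]$, which proves the last statement of $(b)$.

$(c)$ It suffices to show that equivalent structured triples with the same $E$ and $\hE$ are equivalent over $(E,\hE)$. After stabilisation they come from links $c,c'$ with deckers $\rho,\rho'$, and there are an isomorphism $\vartheta$ of the pairs and $r:\rho\leadsto\vartheta\rho'\vartheta^{-1}$. The map $\vartheta$ covers the translation by some $\theta:B\to K$. Choose a lift $\tilde\theta:B\to G$ and replace $\vartheta$ by $\vartheta\circ\rho'_{-\tilde\theta}$. This leaves $\vartheta\rho'\vartheta^{-1}$ unchanged, and now $\vartheta$ covers the identity of $E$. We use it to identify the pairs.

The identification (\ref{EqIdent}) is the translation of $\hE$ by a map $B\to L$. For $\tilde\chi:B\to\widehat G$, the family $\langle\tilde\chi,g\rangle\,r_g$ is again an exterior equivalence between the same deckers, and it changes this translation by $\tilde\chi|_N$. So we can make the translation trivial. Then the gauge $c^{-1}rc'$ is an equivalence over $(E,\hE)$.
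\end{pf}

\subsection{The Groups for which the Two Theories Agree}\label{SecEquiv}

A \textbf{vector group} is a group isomorphic to $\R^n$ for some $n\ge0$.

\begin{lem}\label{LemLog}
Assume that $K$ and $L$ are both connected, or that one of them is a vector group. Then every normalised continuous function $v:U\times K\times L\to\U(1)$ is $\exp(2\pi ih)$ for a unique normalised continuous real function $h$.
\end{lem}
\begin{pf}
Uniqueness holds because at least one of the groups is connected. If, say, $K$ is a vector group, we obtain $h$ by lifting the homotopy $v(b,\lambda k,\chi)$, $0\le\lambda\le1$, starting from $0$.

Let both groups be connected, so that $K\times L\cong\R^n\times C$ with $C$ compact and connected. For fixed $b$, van Kampen's theorem (appendix \ref{AppGroups}) and homotopy lifting give $v(b,\cdot)=\gamma\exp(2\pi ih_0)$ with a character $\gamma$ of $K\times L$. We have $\square\gamma=1$, and $v=(\square v)(0,0,\cdot,\cdot)$ since $v$ is normalised. So $h(b,\cdot):=(\square h_0)(0,0,\cdot,\cdot)$ is the normalised logarithm over $b$.

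It remains to check joint continuity. Every point of $K\times L$ has a compact connected neighbourhood $V$ which contains $0$. For $b$ near $b_0$ the quotient $v(b,\cdot)/v(b_0,\cdot)$ is uniformly close to $1$ on $V$. By connectedness of $V$, its principal logarithm is $2\pi i\,(h(b,\cdot)-h(b_0,\cdot))$ there.
\end{pf}

The next lemma is essentially a special case of the Gysin sequence for the equivariant Brauer group \cite{PRW}. We include a proof in our setting.

\begin{lem}\label{LemLowDim}
If $H^3(B,\Z)=0$, then the class of a dualisable dynamical triple is determined by the isomorphism classes of $E$ and $\hE_\rho$.
\end{lem}
\begin{pf}
Dynamical triples on a fixed $E$ have tensor products and complex conjugates, and these respect equivalence over the identity of $E$. If $\hE_\rho$ has a global section $\hat s$, then $\rho$ is equivalent to $T^{\hat s}$ by Lemma \ref{LemExist}. This is a $K$-action, so it is the pullback of a $\PU(\HH)$-bundle over $B$, which is trivial by assumption.

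Now let $j:\hE_\rho\to\hE_{\rho'}$ be an isomorphism. Then $u\otimes\overline{j(u)}$ does not depend on the point $u$ of a fibre, so it is a global section of $\hE_{\rho\otimes\overline{\rho'}}$. Hence $\rho\otimes\overline{\rho'}$ is equivalent to the trivial triple, and so is $\overline{\rho'}\otimes\rho'$. Thus both $\rho$ and $\rho'$ are equivalent to $\rho\otimes\overline{\rho'}\otimes\rho'$.
\end{pf}

\begin{thm}\label{ThmEquiv}
For a closed subgroup $N\subset G$ the following are equivalent:
\begin{enumerate}
\item[$(i)$] $\tau(B)$ is bijective for every paracompact Hausdorff space $B$;
\item[$(ii)$] $\tau(S^1)$ and $\tau(S^2)$ are surjective;
\item[$(iii)$] there is some natural isomorphism between $\Dyn$ and $\Top$ on the category of finite CW-complexes;
\item[$(iv)$] $G/N$ and $\widehat N$ are both connected, or one of them is a vector group.
\end{enumerate}
\end{thm}
\begin{pf}
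Clearly $(i)$ implies $(ii)$ and $(iii)$.

\medskip\noindent\textbf{Step 1:} $(iv)$ implies $(i)$.

Let $\F_\R$ be the real-valued analogue of $\F$. By Lemma \ref{LemLog} the exponential $\F_\R\to\F$ is an isomorphism of sheaves. Sections of $\F_\R$ can be multiplied by continuous real functions on $B$, so $H^1(B,\F)=0$. By Theorem \ref{ThmFibres}$(a)$, $\tau(B)$ is surjective.

A global section of $\F_\R$ is locally of the form $\square h_i$. So it equals $\square\sum_i\varphi_ih_i$ for a partition of unity $\{\varphi_i\}$ on $B$. Hence each $f\in\F(B)$ is $\square v$ for a global $v$, and $\partial f=0$. By Theorem \ref{ThmFibres}$(b)$, $\tau(B)$ is injective.

\medskip\noindent\textbf{Step 2:} If $(iv)$ fails, then $(ii)$ fails.

Let $B$ be a finite CW-complex, and let $\Xi$ be a circle bundle over $B\times K\times L$ which is trivial over each point of $B$. Take $E,\hE,P,\hP$ trivial, and choose $\kappa$ with $\Lambda(\kappa)\cong\Pi\otimes\Xi$ by Lemma \ref{LemSections}. For $\Lambda(\kappa)=\Pi$ over a point the defect is trivial, by Lemmata \ref{LemPointwise} and \ref{LemLocal}. So in general
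$$
D\cong\square\Xi .
$$
We obtain a topological triple whose class $[\Xi]\in\Top(B)$ depends only on the isomorphism class of $\Xi$. Since $\Pi$ is isomorphic to its translates, $[\Xi]$ does not change if $\Xi$ is translated by a constant in $K\times L$.

The rest of the construction is symmetric in $K$ and $L$. So we may assume that $L$ is disconnected and that $K$ is not a vector group. We define a sphere $S$ and a circle bundle $\Xi_0$ over $S\times K$.
\begin{itemize}
\item If $K$ is disconnected, let $S=S^2$ and choose a proper open subgroup $K'$. Let $\Xi_0$ be trivial over $S\times K'$ and the pullback of the Hopf bundle elsewhere.
\item If $K$ is connected, then $K\cong\R^n\times C$ with $C\ne0$ compact and connected. Let $S=S^1$, and let $\Xi_0$ have as clutching function a character $\gamma$ of $K$ which is non-trivial on $C$.
\end{itemize}
In both cases $\Xi_0$ is trivial on $S\times0$ and over each point of $S$, and $\Xi_0^2$ is non-trivial. In the second case this holds because $\gamma^2$ is non-trivial on $C$ and hence not null-homotopic.

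Choose a proper open subgroup $L'\subset L$, and let $\epsilon$ be the characteristic function of $L\setminus L'$. Put $\Xi:=\Xi_0^{\epsilon(\chi)}$ over $S\times K\times L$. This bundle is trivial for $k=0$ and for $\chi=0$, so $D_{0,0}\cong\Xi$ is non-trivial. By Lemma \ref{LemLocal} there is no Poincar\'e structure, and $[\Xi]$ is not in the image of $\tau(S)$.

\medskip\noindent\textbf{Step 3:} If $(iv)$ fails, then $(iii)$ fails.

We keep the notation of Step 2. A principal bundle with abelian structure group over $S\vee S$ is determined by its restrictions to the two spheres, since two isomorphisms can be matched at the wedge point $*$ by a constant translation. So by Lemma \ref{LemLowDim} the restriction map
$$
\Dyn(S\vee S)\to\Dyn(S)\times\Dyn(S)
$$
is injective. We show that the corresponding map for $\Top$ is not.

Let $\chi_0\notin L'$ and $\Xi':=\Xi_0^{\epsilon(\chi-\chi_0)}$. Using trivialisations over $*$, form the bundles $\Xi\vee\Xi$ and $\Xi\vee\Xi'$ over $(S\vee S)\times K\times L$. Their classes have the same restrictions, because $[\Xi]=[\Xi']$. We have
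$$
\square\Xi=\Theta^{\,\epsilon(\he+\chi)-\epsilon(\he)},\qquad\Theta_{(b,e,k)}:=(\Xi_0)_{(b,e+k)}\otimes(\Xi_0)_{(b,e)}^{-1}.
$$
Consider the pullback of $\square\Xi$ under the translation of $(e,\he)$ by a map $S\to K\times L$. Up to isomorphism it depends only on the value of that map at $*$. Indeed, $S$ is connected and $\epsilon$ is locally constant. In the first case $\Theta$ depends on $e$ only through $K/K'$. In the second case it has clutching function $\gamma(k)$ and does not depend on $e$ at all.

It follows that the defect of any triple with trivialised $E$ and $\hE$ in the class $[\Xi\vee\Xi]$ has isomorphic restrictions to the two spheres. But at $(\he,\chi)=(0,\chi_0)$ the bundles $\square\Xi$ and $\square\Xi'$ are $\Theta$ and $\Theta^{-1}$. These are not isomorphic, since $\Theta$ restricts to $\Xi_0$ at $e=0$. Hence $[\Xi\vee\Xi]\ne[\Xi\vee\Xi']$.
\end{pf}

\begin{cor}
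Let $N$ be a lattice. Then $\tau$ is an equivalence of functors if and only if $N$ and $N^\perp$ are both torsion-free, or $N=0$, or $N=G$.
\end{cor}
\begin{pf}
The compact groups $K$ and $L$ have duals $N^\perp$ and $N$. A compact abelian group is connected if and only if its dual is torsion-free, and a compact vector group is trivial.
\end{pf}

\subsection{Injectivity in the Case of a Lattice}\label{SecInj}

From now on $N$ is a lattice. To decide when $\partial$ vanishes we average $\U(1)$-valued functions over compact fibres. This becomes possible after inverting certain primes.

Let $A$ be a compact metrisable abelian group and $X\to B$ a principal $A$-bundle. A section $\alpha$ of $\CC_X$ is \textbf{affine} if $\alpha(x+z)=\langle m,z\rangle\,\alpha(x)$ for all $z\in A$, where $m$ is a locally constant function from the base to $\widehat A$. We call $m$ its linear part. The affine functions form a sheaf $\A_X$.

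For a subring $R\subset\Q$, a subscript $R$ denotes the tensor product of a group or a sheaf with $R$. We write these groups additively. As $R$ is flat, there is an exact sequence of sheaves
$$
0\to\Sh_R\to\A_{X,R}\to\widehat A_R\to0 ,
$$
and $\Sh_R$ is the sheaf of continuous real functions modulo the constant sheaf $R$.

\begin{lem}\label{LemAverage}
Assume that $1/p\in R$ for each prime $p$ for which $\widehat A$ has $p$-torsion. Then there is a homomorphism of sheaves $\av:\CC_X\to\A_{X,R}$ which extends the canonical map $\Sh\to\Sh_R$. It is compatible with enlarging $R$ and with pullback along projections $X\times_BX'\to X$.
\end{lem}
\begin{pf}
Let $|\cdot|$ be the Haar probability measure of $A$, and let $A^0$ be the identity component. A clopen subset of $A$ is a finite union of cosets of an open subgroup. The index of that subgroup is the order of a finite subgroup of $\widehat A$. So clopen sets have measure in $R$.

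Let $f$ be a section of $\CC_X$ near $b$. We claim that on a small chart $U\times A$ there is a finite clopen partition $A=\coprod_lA_l$ such that
\begin{equation}\label{EqPieces}
f=\alpha_l\exp(2\pi ih)\quad\text{on }U\times A_l,
\end{equation}
with $\alpha_l$ affine and $h:U\times A\to\R$ continuous. On a coset of $A^0$ in the fibre over $b$, van Kampen's theorem writes $f$ as a character times an exponential. Extend the character and the real function to $A$. The quotient of $f$ by their product is then close to $1$ on a clopen neighbourhood of the coset, and on nearby fibres. So it has a logarithm there. The claim follows by compactness of $A$.

Let $\bar h:U\to\R$ be the integral of $h$ over the fibres, and put
$$
\av(f):=\sum_l\alpha_l\otimes|A_l|\ +\ \exp(2\pi i\bar h)\otimes1 .
$$
We show that the germ of this expression is independent of the choices. After shrinking $U$, a clopen subset of $X|_U$ is a product in any chart, so the chart does not matter. The expression is unchanged by refining the partition, and it is additive in $(\alpha_l,h)$. It therefore suffices to treat $f=1$.

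In this case the linear part of $\alpha_l$ has a continuous logarithm on a coset of $A^0$. So it is trivial on $A^0$ and has finite order. The least common multiple $q$ of these orders is a unit of $R$. After shrinking $U$ we have $\alpha_l^q=\exp(2\pi i\beta_l)$ with $\beta_l:U\to\R$. By (\ref{EqPieces}), $\beta_l+qh$ is a continuous integer-valued function on $U\times A_l$. Hence
$$
\sum_l|A_l|\,\beta_l+q\bar h
$$
is locally constant with values in $R$. This function represents $q\cdot\av(f)$ in $\Sh_R$, so $\av(f)=0$. The remaining assertions follow from the formula.
\end{pf}

\begin{thm}\label{ThmInj}
Let $N\subset G$ be a lattice. If there is no prime $p$ such that both $N$ and $N^\perp$ have $p$-torsion, then $\tau(B)$ is injective for every base space $B$. If there is such a prime, then $\tau(B)$ is not injective for some locally finite CW-complex $B$ of dimension four.
\end{thm}
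\begin{pf}
\textbf{Step 1:} If there is no such prime, then $\partial=0$.

Let $R$ be the ring obtained from $\Z$ by inverting the primes for which $N^\perp$ has torsion, and let $\hR$ be obtained by inverting all other primes. Then $R\cap\hR=\Z$ and $R+\hR=\Q$. Since $\Q$ is flat,
\begin{equation}\label{EqMV}
0\to\Sh\to\Sh_R\oplus\Sh_{\hR}\to\Sh_\Q\to0
\end{equation}
is exact, where the map to $\Sh_\Q$ is the difference.

Let $f\in\F(B)$, and choose $v,a,\hat a,\psi$ as in (\ref{EqBoundary}). Apply Lemma \ref{LemAverage} to $E$ with the ring $R$, to $\hE$ with $\hR$, and to $Z$ with $\Q$. We keep the same letters. Then $a,\hat a,v$ are cochains of $\A_{E,R}$, $\A_{\hE,\hR}$ and $\A_{Z,\Q}$, and in the respective sheaves
$$
\delta v=a-\hat a,\qquad\delta a=\psi,\qquad\delta\hat a=\psi .
$$

Let $(m_i,n_i)$ be the linear part of $v_i$, with values in $N^\perp_\Q\oplus N_\Q$. The groups $N^\perp_R$ and $N_{\hR}$ are torsion-free, so they are subgroups of $N^\perp_\Q$ and $N_\Q$. The difference $m_j-m_i$ is the linear part of $a_{ij}$, so the $m_i$ define a global locally constant function $B\to N^\perp_\Q/N^\perp_R$. As $R+\hR=\Q$, it lifts to a locally constant function $m:B\to N^\perp_{\hR}$. Thus $m_i-m$ takes values in $N^\perp_R$. In the same way there is $n:B\to N_R$ such that $n_i-n$ takes values in $N_{\hR}$.

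After refining the cover, choose sections over $U_i$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cccc}
section & $\alpha_i$ & $\alpha'_i$ & $\beta_i$ & $\beta'_i$\\ \hline
of the sheaf & $\A_{E,\hR}$ & $\A_{E,R}$ & $\A_{\hE,R}$ & $\A_{\hE,\hR}$\\
with linear part & $m$ & $m_i-m$ & $n$ & $n_i-n$
\end{tabular}
\end{center}
Their sum differs from $v_i$ by a section of $\Sh_\Q$. The map $\Sh_R\to\Sh_\Q$ is onto, so after a further refinement we can absorb this section into $\alpha'_i$. Then $\delta v=a-\hat a$ becomes
$$
(a-\delta\alpha')-\delta\beta=(\hat a+\delta\beta')+\delta\alpha .
$$
The two brackets have linear part zero, and so do $\delta\alpha$ and $\delta\beta$, because $m$ and $n$ are global. So the left-hand side is a cochain of $\Sh_R$, the right-hand side is a cochain of $\Sh_{\hR}$, and they agree in $\Sh_\Q$. Both have coboundary $\psi$. By (\ref{EqMV}) they come from one cochain of $\Sh$ with coboundary $\psi$. Hence $\partial f=0$, and $\tau(B)$ is injective by Theorem \ref{ThmFibres}$(b)$.

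\medskip\noindent\textbf{Step 2:} If $p$ is such a prime, we construct a base space and a dualisable triple over it.

Elements of order $p$ in $N^\perp$ and $N$ give continuous surjections $\xi:K\to\Z/p$ and $\eta:L\to\Z/p$. Let $q\ne p$ be a prime, let $\Gamma:=\Z[1/q]$ with the discrete topology, and let $\mathrm{red}:\Gamma\to\Z/p$ be the reduction. The dual $\widehat\Gamma$ is divisible. So the homomorphism which sends $\xi$ to $\mathrm{red}$, both read as characters, extends to $N^\perp\to\widehat\Gamma$. Dualising, and arguing likewise for $L$, we obtain homomorphisms
$$
\phi:\Gamma\to K,\qquad\hat\phi:\Gamma\to L,\qquad\xi\phi=\mathrm{red}=\eta\hat\phi .
$$
Let $Y$ be the infinite mapping telescope of the degree $q$ map of the circle, and put $B:=Y\times Y$. Then $\pi_1(B)=\Gamma\times\Gamma$ and $H_2(B,\Z)=\Gamma\otimes\Gamma\cong\Gamma$.

The discrete group $\widetilde\Gamma:=\{(\gamma,g)\in\Gamma\times G\mid\phi(\gamma)=gN\}$ contains $N$. By divisibility, the homomorphism $N\to\widehat\Gamma$ dual to $\hat\phi$ extends to $\omega:\widetilde\Gamma\to\widehat\Gamma$. The group $\Delta:=\widetilde\Gamma\times\Gamma$ acts projectively on $\HH=\ell^2(\Gamma)$: the first factor by multiplication with the characters given by $\omega$, and the second by translation. It acts on the universal cover $\widetilde B$ through $\Gamma\times\Gamma$, and on $G$ by translation through $\widetilde\Gamma\to G$. Let
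$$
E:=(\widetilde B\times G)/\Delta,\qquad P:=\big(\widetilde B\times G\times\PU(\HH)\big)/\Delta,
$$
and let $\rho$ be the translation action of $G$. On a fibre of $E$, the bundle $P$ comes from the Hilbert bundle $G\times_N\HH$, so it is trivial there.

Over $\widetilde B$, the decker $\rho$ is implemented by $n\mapsto\omega(n)^{-1}$. These operators commute with $\widetilde\Gamma$, and conjugation by $\gamma$ in the second factor multiplies them by $\langle\hat\phi(\gamma),n\rangle^{\pm1}$. So $\rho$ is dualisable. Up to sign, $E$ and $\hE:=\hE_\rho$ are the flat bundles with holonomy $\phi\circ\mathrm{pr}_1$ and $\hat\phi\circ\mathrm{pr}_2$.

\medskip\noindent\textbf{Step 3:} The fibre of $\tau(B)$ through this triple has more than one element.

Let $\varepsilon:=\exp(2\pi i/p)$, and consider
$$
f(e,\he,k,\chi):=\varepsilon^{\xi(k)\eta(\chi)},\qquad f\in\F(B).
$$
Let $\xi_i$ and $\eta_i$ be the composites of $\xi$ and $\eta$ with the fibre coordinates of charts of $E$ and $\hE$. The cocycles $x_{ij}:=\xi_j-\xi_i$ and $y_{ij}:=\eta_j-\eta_i$ represent, up to sign, the classes $\mathrm{red}\circ\mathrm{pr}_1$ and $\mathrm{red}\circ\mathrm{pr}_2$ in $H^1(B,\Z/p)$. Equations (\ref{EqBoundary}) hold with
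$$
v_i=\varepsilon^{\xi_i\eta_i},\qquad a_{ij}=\varepsilon^{\xi_iy_{ij}},\qquad\hat a_{ij}=\varepsilon^{-x_{ij}\eta_j},\qquad\psi_{ijl}=\varepsilon^{x_{ij}y_{jl}}.
$$
So $\partial f$ is the integral Bockstein of $x\cup y\in H^2(B,\Z/p)$. This cup product is non-zero on $H_2(B,\Z)\cong\Gamma$, whereas $\mathrm{Hom}(\Gamma,\Z)=0$. Hence it is not the reduction of an integral class, and $\partial f\ne0$.

Finally we check the hypothesis of Theorem \ref{ThmFibres}$(c)$. Let $\theta:B\to K$ be continuous. We may assume $\theta(b_0)=0$. Since $H^1(B,\Z)=0$, for each $m\in N^\perp$ there is a unique continuous real function $h_m$ with $\langle m,\theta\rangle=\exp(2\pi ih_m)$ and $h_m(b_0)=0$. It is additive in $m$. So the characters $m\mapsto\exp(2\pi i\lambda h_m(b))$ of $N^\perp$, $0\le\lambda\le1$, define a null-homotopy of $\theta$. As $G\to K$ is a covering, $\theta$ lifts to $G$. The same argument applies to $\widehat G\to L$. Thus the fibre is in bijection with $\partial\F(B)\ne0$.
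\end{pf}

\begin{exa}\label{ExaFinite}
Let $G$ have order four and $N$ order two. Then $\tau(S^1\times\R P^2)$ is not injective.
\end{exa}
\begin{pf}
Repeat Steps 2 and 3 with $\Z\times\Z/2$ in place of $\Gamma\times\Gamma$, where $\phi:\Z\to K$ and $\hat\phi:\Z/2\to L$ are onto. The extension $\omega$ exists because $\widetilde\Gamma\cong\Z\times N$, and we stabilise $\ell^2(\Z/2)$. The Bockstein of $x\cup y$ reduces modulo $2$ to $x\cup y^2\ne0$. All maps from the base to $K$ or $L$ are constant, so they lift.
\end{pf}

\begin{rem}
In the proof of \cite[Thm.~3.4]{S1}, a left inverse of $\tau(B)$ is defined by a particular choice of a cochain, called $\chi_{ji}$ there. That choice is read off from a given dynamical preimage. The example shows that the result is not determined by the class of the topological triple. By Theorem \ref{ThmStr}, the missing information is exactly the Poincar\'e structure.
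\end{rem}

\appendix
\section{Standard Facts and Two Lemmata}

\subsection{Bundles}\label{AppBundles}

The group $\U(\HH)$ is contractible, and $\U(\HH)\to\PU(\HH)$ is a principal circle bundle. Over a paracompact Hausdorff space $X$, principal $\PU(\HH)$-bundles are classified by $H^3(X,\Z)$ \cite{DD}. Over such a space, a bundle with contractible fibre has a section, and homotopic maps out of $X$ pull a principal bundle back to isomorphic bundles \cite{Do}.

These facts apply to $E$, $\hE$ and $Z$. Indeed, the product of a base space with a $\sigma$-compact, locally compact Hausdorff space is paracompact, and each of these total spaces has a locally finite closed cover by such products.

\begin{lem}\label{LemSections}
Let $X$ be paracompact and Hausdorff. Every Hilbert bundle over $X$ with fibre $\HH$ is trivial. If $P\to X$ is a principal $\PU(\HH)$-bundle, then every circle bundle $\Lambda\to X$ is isomorphic to $\Lambda(\vartheta)$ for an automorphism $\vartheta$ of $P$.
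\end{lem}
\begin{pf}
The unitary frames of the Hilbert bundle form a bundle with fibre $\U(\HH)$, which has a section. The same holds for the bundle of $\U(1)$-equivariant maps $\Lambda_x\to\U(P)_x$. A section of the latter, followed by $\Ad$, gives $\vartheta$.
\end{pf}

\subsection{Groups}\label{AppGroups}

We use the following facts on locally compact abelian groups \cite{HR}. Characters of closed subgroups extend. A connected group is isomorphic to $\R^n\times C$ with $C$ compact and connected. A disconnected group has a proper open subgroup. A compact group is connected if and only if its dual is torsion-free, and then it is divisible. A character of a compact group has finite order if and only if it is trivial on the identity component.

We also use the theorem of van Kampen \cite{vK}: \emph{if $C$ is a compact connected abelian group, then every continuous map $C\to\U(1)$ is of the form $\gamma\exp(2\pi ih)$, with a unique character $\gamma$ and a continuous real function $h$.}

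\begin{lem}\label{LemLusin}
Let $Y$ be a space and $u:Y\times N\to\U(\HH)$ continuous, and let $\nu$ be as in (\ref{EqNu}). Then the multiplication operator $u(y,\nu(\,\cdot\,,g))$ on $L^2(K,\HH)$ is strongly continuous in $(y,g)\in Y\times G$.
\end{lem}
\begin{pf}
The operators are unitary, so it suffices to test on vectors $F\otimes\zeta$ with $F\in C_c(K)$ and $\zeta\in\HH$. Fix $(y_0,g_0)$, a compact neighbourhood $V$ of $g_0$, and $\epsilon>0$. By Lusin's theorem, $\sigma$ is continuous on a compact set $C$ which covers $\mathrm{supp}\,F\cup(\mathrm{supp}\,F-V)$ up to measure $\epsilon$. For $g\in V$ the set
$$
C_g:=\{x\in C\mid x-g\in C,\ x-g_0\in C\}
$$
covers $\mathrm{supp}\,F$ up to measure $3\epsilon$. The pairs $(x,g)$ with $g\in V$ and $x\in C_g$ form a compact set. On its product with $Y$, the function
$$
\big\|u(y,\nu(x,g))\zeta-u(y_0,\nu(x,g_0))\zeta\big\|
$$
is continuous, and it vanishes for $(y,g)=(y_0,g_0)$. So for $(y,g)$ near $(y_0,g_0)$ it is less than $\epsilon$ on all of $C_g$. The squared distance between the two images of $F\otimes\zeta$ is then at most $\epsilon^2\|F\|_2^2+12\,\epsilon\,\|F\|_\infty^2\|\zeta\|^2$.
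\end{pf}

\end{document}
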